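\documentclass[aps,pra,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\rec}{\mathfrak r}
\newcommand{\nrm}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A complete entropy bound for quantum processes with initial and intermediate correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum devices are controlled repeatedly while they remain correlated with their surroundings. Entropy bounds based on superchannels apply in this regime, but they constrain only the last state of a process and become empty at long times. We derive a bound on the states at all times together. It allows arbitrary correlations, and it compares the process with one reference experiment in which the system is reset at every step. If that experiment returns independent equilibrium states, Spohn's inequality can fail, on average, by at most the system--environment mutual information that survives each operation. We also prove converses. Every trajectory that strictly obeys the bound occurs in the many-copy limit. Every continuous steady-state response that obeys it is approximated by a single time-independent process with finite memory. A R\'enyi correction covers all other processes and is optimal at every order above one. As applications we obtain a Holevo threshold that certifies entanglement with the environment, and an exact limit on cooling.
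\end{abstract}

\maketitle

\section{Introduction}

Much of thermodynamics consists of inequalities that forbid certain changes of state. The most informative ones come with a converse, which says that everything not forbidden can be done. Such an inequality is complete, since no further law can be added under the same assumptions.

An open system that starts independent of its environment evolves by a completely positive trace-preserving (CPTP) map $\Phi$. Let $D(a\Vert b)=\tr[a(\log a-\log b)]$ be the relative entropy and $H$ the von Neumann entropy. Fix a full-rank state $\gamma$ and write $F(\sigma)=D(\sigma\Vert\gamma)$. If $\Phi(\gamma)=\gamma$, Spohn's inequality \cite{spohn} states that
\begin{equation}\label{spohn}
F(\Phi(\sigma))\le F(\sigma).
\end{equation}
For thermal $\gamma$ this says that free energy cannot grow. An environment with memory is correlated with the system whenever the experimenter intervenes, and Eq.~\eqref{spohn} then fails. In this paper we find the inequality that replaces it over many interventions, and we prove that this inequality is complete. All spaces are finite dimensional and logarithms are natural.

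\section{Bounds for correlated dynamics}

Vinjanampathy and Modi \cite{VM} treated one intervention by means of the superchannel, which sends the experimenter's operation $\A$ to the final state $\sigma'$. Their reference is the operation $\E$ that replaces the system by $\gamma$, with $\gamma$ chosen so that the output is again $\gamma$. Their main result is
\begin{equation}\label{VM}
F(\sigma')\le D(\A_d\Vert\E_d),
\end{equation}
where $\A_d$ and $\E_d$ are the normalized Choi states and $d$ is the dimension of the system.

This bound needs a correction. A superchannel preserves the trace of Choi states but not of all states, so monotonicity cannot be applied to it directly \cite{yuan,zambon,berk}. An example of Refs.~\cite{yuan,zambon} carries over. Take an isolated qubit in $|0\rangle$ and $\gamma=\mathbb I/2$. Let $\A$ measure the qubit, and prepare $|0\rangle$ on outcome $0$ and $\mathbb I/2$ on outcome $1$. The left side of Eq.~\eqref{VM} is then $\log2$ and the right side is $\frac12\log 2$.

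The known remedy is to evaluate the operations on the state that is really present. For a state $\rho$ of system $S$ and environment $E$, and $\A$ acting on $S$, put
\begin{equation}\label{G}
G_\A(\rho)=D\big(\A(\rho)\Vert\gamma\otimes\rho^E\big)=F(\A(\rho^S))+I(S{:}E)_{\A(\rho)} .
\end{equation}
Suppose that $k$ operations $\A_j$ meet joint states $\rho_j$, and that $k$ resets would leave the system in $\gamma$. The argument used in adaptive channel discrimination \cite{CMW,WBHK} bounds the final state $\sigma_k$ by
\begin{equation}\label{old}
F(\sigma_k)\le\sum_{j=0}^{k-1}G_{\A_j}(\rho_j).
\end{equation}
Such final-state bounds have been extended to general reference operations \cite{FFRS} and to process tensors \cite{zambon}. They have also been sharpened by recovery terms \cite{sohail} and, recently, by strong converses \cite{GJL,WY,SS}. They share a limitation. In a steady state the right side of Eq.~\eqref{old} grows with $k$ while the left side is constant, so nothing is learned.

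Second laws that hold at a fixed rate are known for feedback control \cite{TL,SU,JGW} and for repeated interventions at strong coupling \cite{strasberg}. They rest on a model of the controller or of the bath. Higher-order thermodynamics \cite{milz} instead requires a process to preserve whole families of Gibbs-preserving operations. We use neither a model nor such a requirement. We show that the single term on the left of Eq.~\eqref{old} can be replaced by a sum over all times.

\section{Operational description of a process}

A process consists of an initial state $\rho_0$ of $SE$ and CPTP maps $\Lambda_j$ on $SE$. Any process tensor, or quantum comb, has this form \cite{comb,pollock}. At time $j$ the experimenter applies a CPTP operation $\A_j$ to $S$, so that
\[
\rho_j^+=\A_j(\rho_j),\qquad \rho_{j+1}=\Lambda_j(\rho_j^+).
\]
We write $\sigma_j$ and $\sigma_j^+$ for the system marginals of $\rho_j$ and $\rho_j^+$, and $\tau_j$ for their common environment marginal. We abbreviate $G_j=G_{\A_j}(\rho_j)$ and $I_j=I(S{:}E)_{\rho_j^+}$. We call this experiment the \emph{actual run}.

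\section{Repeated steady operations}

In the \emph{reset run} the experimenter applies $\E$ at every time and stores the systems that were removed. The joint state $\rec_k$ of the systems removed at times $1,\dots,k$ is the \emph{record}. It is accessible without touching $E$. We call a process \emph{calibrated} if $\rec_k=\gamma^{\otimes k}$ for all $k$ in its duration. For $k=1$ this is exactly the condition that defines the steady operation of Ref.~\cite{VM}. It places no direct restriction on correlations between $S$ and $E$.

For other processes we measure the record with the sandwiched R\'enyi divergence \cite{MDSFT,WWY}. For $1<\alpha\le\infty$, set
\[
s=1-1/\alpha,\qquad \nrm{a}=\Vert\Gamma^{-s/2}a\,\Gamma^{-s/2}\Vert_\alpha ,
\]
where $\Gamma$ is the tensor power of $\gamma$ on the space of $a$, and $\Vert\cdot\Vert_\alpha$ is the Schatten norm. For a state $a$ one has $D_\alpha(a\Vert\Gamma)=s^{-1}\log\nrm a$. This divergence is additive, contracts under CPTP maps, and increases with $\alpha$ \cite{tomamichel}. Also, $D_\infty(a\Vert\Gamma)\le\lambda$ means $a\le e^\lambda\Gamma$. The norm $\nrm\cdot$ is multiplicative on tensor products and monotone on positive operators.

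\section{Entropy production bound}

For a classical system one could copy the state at each time and compare the resulting list with $\rec_k$. A quantum system cannot be both stored and passed to $\A_j$, so the actual run has no counterpart of the record. We therefore leave the actual run alone and attach weights to the reset run.

Choose positive definite operators $X_1,\dots,X_k$ on $S$, and define positive operators on $E$ by
\[
\nu_0=\tau_0,\qquad \nu_{j+1}=\tr_S\big[X_{j+1}\Lambda_j(\gamma\otimes\nu_j)\big].
\]
By induction, $\nu_j$ is the reset-run state of the stored systems and $E$, traced against $X_1\otimes\dots\otimes X_j$. Hence $\tr\nu_k=\tr[\rec_k\,X_1\otimes\dots\otimes X_k]$.

We need one inequality. Let $\rho$ be a state and $\zeta$ a positive operator on $SE$, and let $X=\sum_x\lambda_x|x\rangle\langle x|>0$ act on $S$. Put $\rho_x=\langle x|\rho|x\rangle$ and $\zeta_x=\langle x|\zeta|x\rangle$. Measuring $x$ and then forgetting it gives
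\begin{align}
D(\rho\Vert\zeta)&\ge\sum_xD(\rho_x\Vert\zeta_x)=\sum_xD(\rho_x\Vert\lambda_x\zeta_x)+\tr[\rho^S\log X]\nonumber\\
&\ge D\big(\rho^E\Vert\tr_S[X\zeta]\big)+\tr[\rho^S\log X].\label{weight}
\end{align}
Apply this to $\rho_{j+1}$ and $\zeta=\Lambda_j(\gamma\otimes\nu_j)$, and use monotonicity under $\Lambda_j$:
\[
D(\tau_{j+1}\Vert\nu_{j+1})+\tr[\sigma_{j+1}\log X_{j+1}]\le D(\rho_j^+\Vert\gamma\otimes\nu_j)=G_j+D(\tau_j\Vert\nu_j).
\]
Since $D(\tau_0\Vert\nu_0)=0$, all terms are finite. Summing over $j$ and using $D(\tau_k\Vert\nu_k)\ge-\log\tr\nu_k$, we obtain
\begin{equation}\label{master}
\sum_{j=1}^k\tr[\sigma_j\log X_j]\le\sum_{j=0}^{k-1}G_j+\log\tr[\rec_k\,X_1\otimes\dots\otimes X_k].
\end{equation}
The weights play a role like that of tradeoff functions in entropy accumulation \cite{DFR}.

For a calibrated process, optimizing Eq.~\eqref{master} yields only the measured relative entropies of the $\sigma_j$ \cite{BFT}. To reach $F$, apply it to $n$ independent copies of the whole process. Causality forbids a joint measurement across times, but a weight may act jointly on the $n$ copies at one time.

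By the Hiai--Petz theorem \cite{HP}, there is a projective measurement $\{P_y\}$ whose outcome distributions $p$ and $q$ on $\sigma_j^{\otimes n}$ and $\gamma^{\otimes n}$ satisfy $D(p\Vert q)=nF(\sigma_j)-o(n)$. Put $Y_j=\frac12\sum_y(1+p_y/q_y)P_y$. Then
\[
Y_j>0,\qquad\tr[\gamma^{\otimes n}Y_j]=1,\qquad\tr[\sigma_j^{\otimes n}\log Y_j]\ge nF(\sigma_j)-o(n).
\]
Take $X_j=Y_j^s$. Let $\lambda_z$ be the eigenvalues of $Y_1\otimes\dots\otimes Y_k$. Let $u$ and $v$ be the distributions of $\rec_k^{\otimes n}$ and $\gamma^{\otimes nk}$ in its eigenbasis. Since $\sum_zv_z\lambda_z=1$, H\"older's inequality and contractivity give
\[
\sum_zu_z\lambda_z^s\le\Big[\sum_zv_z(u_z/v_z)^\alpha\Big]^{1/\alpha}\le e^{snD_\alpha(\rec_k\Vert\gamma^{\otimes k})},
\]
with the usual reading at $\alpha=\infty$. Insert this in Eq.~\eqref{master}, divide by $sn$, and let $n\to\infty$. We arrive at the main result.

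\medskip\noindent\textbf{Theorem 1.} \emph{For every process, all operations $\A_j$, every $k$ and every $1<\alpha\le\infty$,}
\begin{equation}\label{main}
\sum_{j=1}^kF(\sigma_j)\le\frac{\alpha}{\alpha-1}\sum_{j=0}^{k-1}G_j+D_\alpha(\rec_k\Vert\gamma^{\otimes k}).
\end{equation}
\emph{In particular, every calibrated process obeys}
\begin{equation}\label{cal}
\sum_{j=0}^{k-1}\big[F(\sigma_j^+)-F(\sigma_{j+1})\big]\ge-\sum_{j=0}^{k-1}I_j .
\end{equation}

Equation~\eqref{cal} is the case $\alpha=\infty$. It is Eq.~\eqref{old} with all $k$ terms on the left and nothing added on the right. Its left side is the total entropy production in Spohn's sense, and for $k=1$ without correlations it is Eq.~\eqref{spohn}. For a Gibbs state at inverse temperature $\beta$, each bracket equals $H(\sigma_{j+1})-H(\sigma_j^+)-\beta Q_j$, where $Q_j$ is the energy gained by the system. The proof used only that the operations leave $E$ untouched. It therefore also covers an experimenter with quantum memory, with $G_j=F(\sigma_j^+)+I_j$.

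For memoryless operations the environment can be eliminated. Let $\psi_\sigma$ purify $\sigma$, and let $H_{\rm ex}(\sigma,\A)=H(\A(\psi_\sigma))$ be the entropy exchange \cite{wilde}. Any extension of $\sigma_j$ arises from a channel on the purifying system, so
\begin{equation}\label{Imax}
I_j\le I(\sigma_j,\A_j):=H(\sigma_j)+H(\sigma_j^+)-H_{\rm ex}(\sigma_j,\A_j).
\end{equation}
A calibrated process thus obeys
\begin{equation}\label{local}
\sum_{j=0}^{k-1}\big[H(\sigma_{j+1})+H(\sigma_j)-H_{\rm ex}(\sigma_j,\A_j)\big]\ge-\sum_{j=0}^{k-1}\tr[(\sigma_{j+1}-\sigma_j^+)\log\gamma].
\end{equation}
For $k=1$ and $\sigma_0=\mathbb I/d$, this is precisely Eq.~\eqref{VM}.

\section{Converse at finite times}

To ask which correlated states can occur, split the environment as $E=MC$. Here $M$ is a prescribed memory and $C$ is auxiliary. For a target state $\varrho$ of $SM$, define
\[
\dist(\rho,\varrho)=\min_\kappa\Vert\rho-\varrho\otimes\kappa^C\Vert_1 ,
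\]
where $\kappa$ ranges over states. This is convex in $\rho$ and at most $2$. Note that $G_\A(\rho)=-H(S|E)_{\A(\rho)}-\tr[\A(\rho^S)\log\gamma]$. States at trace distance $t$ have conditional entropies that differ by at most $2t\log d+(1+t)h(t/(1+t))$, where $h$ is the binary entropy \cite{winter}. So $\dist(\rho,\varrho)\to0$ forces $G_\A(\rho)\to G_\A(\varrho)$, however large $C$ is. On $n$ copies the corresponding error in $F$ and $G$ is $o(n)$.

Our constructions use \emph{blocks}. In a block the environment hands out $n$ systems and then tests whether they were acted on by $\A$. Fix $\varrho$, $\A$ and $\delta>0$, and write $F=F(\varrho^S)$ and $G=G_\A(\varrho)$.

The asymptotic equipartition property \cite{tomamichel} provides states $\tilde\sigma$ with
\begin{equation}\label{aep}
\tilde\sigma\le e^{n(F+\delta)}\gamma^{\otimes n},\qquad\Vert\tilde\sigma-(\varrho^S)^{\otimes n}\Vert_1\to0 .
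\end{equation}
By Uhlmann's theorem they have extensions $\tilde\varrho$ with $\Vert\tilde\varrho-\varrho^{\otimes n}\Vert_1\to0$. The environment prepares $\tilde\varrho$, hands out the copies of $S$, and keeps the copies of $M$.

For the test, let $\omega=\A(\varrho)$. Let $P$ and $P_M$ be the typical projectors of width $\delta/3$ for $\omega^{\otimes n}$ and $(\omega^M)^{\otimes n}$. Let $P_S$ project on the eigenvalues of $\gamma^{\otimes n}$ that are at most $\exp[n(\tr[\omega^S\log\gamma]+\delta/3)]$. The test passes with the effect
\[
T=(P_S\otimes P_M)P(P_S\otimes P_M).
\]
Each projector has probability tending to one in $\omega^{\otimes n}$. By gentle measurement \cite{wilde}, the test passes with probability tending to one in the actual run. In the reset run the returned systems are in $\gamma^{\otimes n}$, so the test acts on the memory as $T_\gamma=\tr_{S^n}[T\gamma^{\otimes n}]$. Using $P\le e^{n(H(\omega)+\delta/3)}\omega^{\otimes n}$, we find
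\[
T_\gamma\le e^{n(\tr[\omega^S\log\gamma]+H(\omega)+2\delta/3)}P_M(\omega^M)^{\otimes n}P_M\le e^{-n(G-\delta)}\,\mathbb I .
\]
(Tests that are uniform in this sense appear in Ref.~\cite{HT}.) The record of a block therefore splits into positive parts for the two outcomes,
\begin{equation}\label{block}
a_{\rm pass}=\tr_{M^n}[T_\gamma\tilde\varrho]\le e^{-n(G-\delta)}\tilde\sigma,\qquad a_{\rm fail}\le\tilde\sigma .
\end{equation}

Now take targets $\varrho_0,\dots,\varrho_k$ and operations $\A_0,\dots,\A_{k-1}$. Suppose that all the balances
\[
b_m=\sum_{j=0}^{m-1}G_{\A_j}(\varrho_j)-\sum_{j=1}^mF(\varrho_j^S),\qquad 1\le m\le k,
\]
are positive, and choose $2k\delta<\min_m b_m$. Start in $\varrho_0^{\otimes n}$ and apply the test for $(\varrho_0,\A_0)$. As long as every test has passed, the environment hands out the block for $\varrho_j$ at time $j$, and tests it if $j<k$. After the failure of any test other than the first, it hands out $\gamma^{\otimes n}$ at all remaining times.

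In the reset run the first test passes with probability $\theta\le e^{-n(G_{\A_0}(\varrho_0)-\delta)}<1$. By Eqs.~\eqref{aep} and \eqref{block}, the part of the record in which exactly $m\ge1$ blocks were handed out is at most $e^{-n(b_m-2m\delta)}\gamma^{\otimes nk}$. For large $n$ the sum $w$ of these parts obeys $w\le\gamma^{\otimes nk}$, and $\tr w=\theta$.

It remains to specify what happens if the first test fails. The environment then prepares the state $(\gamma^{\otimes nk}-w)/(1-\theta)$ and hands it out over the $k$ times, ignoring what comes back. The whole record is now exactly $\gamma^{\otimes nk}$. In the actual run all tests pass with probability tending to one. This proves the first half of the next theorem. The second half follows from Theorem 1 for the first $m$ steps and the continuity noted above.

\medskip\noindent\textbf{Theorem 2.} \emph{If all $b_m>0$, then for large $n$ there are $k$-step processes on $S^{\otimes n}$, calibrated to $\gamma^{\otimes n}$, which under the operations $\A_j^{\otimes n}$ satisfy $\dist(\rho_j,\varrho_j^{\otimes n})\to0$ for $j=0,\dots,k$. If some $b_m<0$, there are none.}

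\medskip
For $k=1$ this is essentially the known conversion theorem for pairs of states \cite{BST,WW}, from which we borrow the idea of a compensating state.

\section{Converse for steady states}

We now return to a single system. Call a process \emph{stationary} if $\Lambda_j=\Lambda$ and, for each $\A$, the iterates of $\Lambda\circ\A$ drive every state to one steady state $\rho_\A$. Put $\mu_\alpha=\limsup_kD_\alpha(\rec_k\Vert\gamma^{\otimes k})/k$. Dividing Eq.~\eqref{main} by $k$ gives
\begin{equation}\label{steady}
\mu_\alpha\ge\Big[F(\rho_\A^S)-\frac{\alpha}{\alpha-1}G_\A(\rho_\A)\Big]_+ ,
\end{equation}
where $[x]_+=\max(x,0)$. We show that this can be saturated.

\emph{A protocol of fixed length.} Fix $\varrho$, $\A$ and $0<\delta<1$. Choose $n\ge1/\delta$ so large that $\Vert\tilde\varrho-\varrho^{\otimes n}\Vert_1\le\delta^2$ and that a block fails under $\A$ with probability at most $\delta^2$. The protocol runs $N\ge1/\delta$ successive blocks, for a total of $L=nN$ steps. Systems are handed out one at a time. The partner of the current system is placed in $M$, and everything else is kept in $C$. After $\lceil\delta N\rceil\le2\delta N$ failed tests the protocol stops and hands out $\gamma$ for the remaining steps.

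Let the experimenter apply any $\B$ with $\Vert\B-\A\Vert_\diamond\le\delta^2/n$. Each block then fails with probability at most $2\delta^2$. By Markov's inequality the protocol stops with probability at most $2\delta$. Until it stops, the state conditioned on earlier test results is within $\delta^2$ of $\varrho$ in the sense of $\dist$. At every step, therefore,
\begin{equation}\label{acc}
\dist(\rho,\varrho)\le\delta^2+4\delta\le5\delta .
\end{equation}

The record $w$ of the protocol is a sum over at most $2^N$ histories of test results. Each term is a tensor product of at most $N$ factors $a_{\rm pass}$, at most $2\delta N$ factors $a_{\rm fail}$, and copies of $\gamma$. We have $\nrm\gamma=1$, and $\nrm{\tilde\sigma}\le e^{sn(F+\delta)}$ because $D_\alpha\le D_\infty$. Equation~\eqref{block} and the triangle inequality give
\[
\log\nrm w\le N\log2+2\delta L(F+\delta)+L\,[s(F+\delta)-G+\delta]_+ .
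\]
With $c=5+2\Vert\log\gamma\Vert_\infty$, it follows that
\begin{equation}\label{rate}
\frac1LD_\alpha(w\Vert\gamma^{\otimes L})\le[F-G/s]_++c\delta/s .
\end{equation}

\emph{Making it stationary.} Any protocol of length $L$ that starts from a blank memory can be repeated autonomously. Put a classical counter $t\in\{0,\dots,L\}$ in $C$, starting at $0$. For $1\le t<L$, the map $\Lambda$ performs the next step of the protocol and advances $t$. From $L$ the counter moves to $0$. From $0$ it moves to $0$ or $1$ with equal probability. On arriving at $0$ or $1$, the system and memory are discarded. At $0$ the environment hands out $\gamma$, and at $1$ it starts the protocol afresh.

The counter is an irreducible aperiodic Markov chain, independent of the operations, with weight $2/(L+2)$ at $0$. Hence the process is stationary. Apart from this weight, its steady state is the average over the steps of the protocol. Given the path of the counter, $\rec_k$ is a product of copies of $\gamma$ and at most $k/L+1$ copies of $w$, the last possibly truncated. Convexity of $\nrm\cdot$ gives $\mu_\alpha\le D_\alpha(w\Vert\gamma^{\otimes L})/L$. If $w=\gamma^{\otimes L}$, the process is calibrated. Taking $\delta$ small and $N$ large in Eqs.~\eqref{acc} and \eqref{rate} proves the following.

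\medskip\noindent\textbf{Theorem 3.} \emph{For every $\varrho$, $\A$ and $\epsilon>0$, there is a stationary process with $\dist(\rho_\A,\varrho)\le\epsilon$ such that, for all $1<\alpha\le\infty$,}
\[
\mu_\alpha\le\Big[F(\varrho^S)-\frac{\alpha}{\alpha-1}G_\A(\varrho)\Big]_++\frac{\alpha}{\alpha-1}\,\epsilon .
\]

So the coefficient $\alpha/(\alpha-1)$ in Theorem 1 cannot be lowered. Nor can the record be measured by the ordinary relative entropy. Whenever $G_\A(\varrho)>0$, the bracket vanishes for $\alpha$ near $1$, however large the ratio $F/G$ is.

A superchannel is a response to all operations, and one might expect further constraints that link the responses to different operations. Beyond continuity, there are none.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $K$ be a compact set of operations, for instance all of them, and let $f$ be a continuous map from $K$ to the states of $SM$. The following are equivalent.}

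\emph{(i) $F(f(\A)^S)\le G_\A(f(\A))$ for all $\A\in K$.}

\emph{(ii) For each $\epsilon>0$ there is one calibrated stationary process with $\dist(\rho_\A,f(\A))\le\epsilon$ for all $\A\in K$.}

\medskip
That (ii) implies (i) follows from Eq.~\eqref{steady} and continuity. For the other direction, assume (i). If $\E\in K$, then $G_\E=0$ forces $f(\E)^S=\gamma$. Otherwise add $\E$ to $K$ as an isolated point, and let $f(\E)$ be any extension of $\gamma$. The protocol will first identify the operation in a way that leaves no trace in the record.

\emph{Probing.} Let $\psi$ on $SR$ purify $\gamma$. Let $Z_1,\dots,Z_m$, with $\Vert Z_a\Vert_\infty\le1$, be a basis of the Hermitian operators $Z$ on $SR$ that satisfy $\tr_S[Z(\gamma\otimes\mathbb I)]=0$. In a probing step the environment hands out half of $\psi$. It then measures the returned system and $R$ with the $2m$ effects $(\mathbb I\pm Z_a)/2m$. Let $p_\A$ be the outcome distribution under $\A$.

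In the reset run each effect acts on $R$ as $\mathbb I/2m$. The outcomes are therefore independent, have the uniform law $p_\E$, and are independent of the stored systems. The record of these steps is a power of $\gamma$.

The map $\A\mapsto p_\A$ is injective. Indeed, if $p_\A=p_\B$, then $(\A-\B)(\psi)$ is orthogonal to all $Z_a$, so it has the form $\gamma\otimes Y$. Tracing out $S$ gives $Y=0$, and $\psi$ has full Schmidt rank, so $\A=\B$. We may thus use $\Vert p_\A-p_\B\Vert_1$ as the distance between operations.

\emph{Parameters.} Given $\epsilon$, choose $\eta>0$ such that $\Vert f(\B)-f(\E)\Vert_1\le\epsilon$ whenever $\B\in K$ is within $2\eta$ of $\E$. Next fix $\delta$. Each $\A\in K$ has a block length $n$ for the target $f(\A)$. It also has a radius $r_\A>0$ such that every $\B\in K$ within $2r_\A$ of $\A$ satisfies
\[
\Vert\B-\A\Vert_\diamond\le\delta^2/n,\qquad\Vert f(\B)-f(\A)\Vert_1\le\epsilon .
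\]
Finitely many open balls of radius $r_\A$ cover $K$. Call their centers $\A_\ell$ and their radii $r_\ell$, and let $r=\min_\ell r_\ell$. Let $L$ be a large common multiple of their block lengths. By (i) and Eq.~\eqref{rate} at $\alpha=\infty$, the length-$L$ protocol for $(f(\A_\ell),\A_\ell)$ has a record $w_\ell\le e^{c\delta L}\gamma^{\otimes L}$.

\emph{The full protocol.} Probe for $g=\lceil8c\delta L/\eta^2\rceil$ steps, and let $\hat p$ be the empirical distribution. If $\Vert\hat p-p_\E\Vert_1>\eta$, run protocol $\ell$. Here $\ell$ is the first index with $\Vert\hat p-p_{\A_\ell}\Vert_1<r_\ell+r/2$, or $\ell=1$ if there is none.

Let $\theta_\ell$ be the probability of running protocol $\ell$ in the reset run. The method of types and Pinsker's inequality give, for large $L$,
\[
\theta:=\sum_\ell\theta_\ell\le(g+1)^{2m}e^{-g\eta^2/2}\le e^{-2c\delta L}.
\]
Hence $\xi=(\gamma^{\otimes L}-\sum_\ell\theta_\ell w_\ell)/(1-\theta)$ is a state, and $\Vert\xi-\gamma^{\otimes L}\Vert_1\le2\theta/(1-\theta)$. By Uhlmann's theorem, $\xi$ has an extension whose distance from $f(\E)^{\otimes L}$ tends to zero. If $\Vert\hat p-p_\E\Vert_1\le\eta$, the environment hands out this extension step by step, ignoring what comes back. The record of the full protocol is then exactly $\gamma^{\otimes(g+L)}$. The counter turns it into a calibrated stationary process.

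\emph{Accuracy.} Under $\B\in K$ we have $\Vert\hat p-p_\B\Vert_1<\min(\eta,r/2)$ with probability tending to one, uniformly in $\B$. On this event there are two cases. If the extension of $\xi$ is used, then $\B$ is within $2\eta$ of $\E$. If protocol $\ell$ is used, then $\B$ is within $2r_\ell$ of $\A_\ell$, and Eq.~\eqref{acc} applies. Probing takes a fraction at most $8c\delta/\eta^2+o(1)$ of the time. As $L\to\infty$, therefore,
\[
\sup_{\B\in K}\dist(\rho_\B,f(\B))\le\epsilon+5\delta+16c\delta/\eta^2+o(1).
\]
Since $\eta$ does not depend on $\delta$, this can be made smaller than $2\epsilon$. This proves Theorem 4.

A similar completeness is known for the free energy in catalytic conversion of states \cite{muller,shiraishi}. Spreading a many-copy protocol over a counter is also an idea from that setting.

\section{Holevo bound and cooling}

Let $\Delta=F(\sigma)-F(\A(\sigma))$ be the violation of Spohn's inequality per step in a steady state with system marginal $\sigma$. Take $M$ to be a purifying system. Equation~\eqref{Imax} and Theorem 4 show that the marginals attainable by calibrated stationary processes have as their closure exactly the set
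\[
\Delta\le I(\sigma,\A).
\]

Without entanglement the threshold is a Holevo quantity. Let $\chi(\sigma,\A)$ be the maximum of $H(\A(\sigma))-\sum_xp_xH(\A(\sigma_x))$ over ensembles with average $\sigma$. Decompose $\rho_\A$ into pure states with system marginals $\sigma_x$, and record $x$ in a register $X$. After the operation,
\[
I(S{:}E)\le I(S{:}X)+I(S{:}E|X)\le\chi(\sigma,\A)+2\sum_xp_xH(\sigma_x).
\]
Minimizing over decompositions gives
\begin{equation}\label{holevo}
\Delta\le\chi(\sigma,\A)+2E_F(\rho_\A),
\end{equation}
where $E_F$ is the entanglement of formation. A violation larger than $\chi$ thus certifies entanglement with the environment from measurements on the system alone. Conversely, Theorem 4 with a classical $M$ approaches every $\sigma$ with $\Delta\le\chi$ by steady states that are arbitrarily close to separable.

For $\gamma=\mathbb I/d$, the thresholds for product, separable and arbitrary steady states become
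\[
H(\sigma)\ge H(\A(\sigma)),\qquad H(\sigma)\ge\min\sum_xp_xH(\A(\sigma_x)),\qquad H(\sigma)\ge\tfrac12H_{\rm ex}(\sigma,\A).
\]

As an example, let $\A(\sigma)=(1-p)\sigma+p\,\mathbb I/2$ on a qubit, with $0<p<1$, and let $x$ be the smaller eigenvalue of $\sigma$. The first threshold forces $x=1/2$, and the second gives $x\ge p/2$. One bit of memory attains the second exactly. The environment remembers the bit it last handed out, measures the returned qubit, and hands out the parity of the two. Under resets these parities are independent fair bits.

For the third threshold, diagonalizing $\A(\psi_\sigma)$ gives
\[
H_{\rm ex}=h(p/2)+\tfrac p2h(x)+(1-\tfrac p2)h(\lambda),\qquad\lambda(1-\lambda)=\frac{p(1-3p/4)}{(1-p/2)^2}\,x(1-x),
\]
with $\lambda\le1/2$. As $p\to0$ we have $\lambda=O(px)$, so the condition reads $(2-o(1))h(x)\ge h(p/2)$. The least population is then $(1+o(1))\,p/4$. Entanglement with the environment halves the residual excitation, and no calibrated process does better.

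\section{Entropic cost of a steady state}

These violations are paid for inside the environment. Let $\gamma_E$ be a full-rank equilibrium state of $E$. In a steady state $\rho$, the free energy that $\Lambda$ supplies per step is
\[
W=D(\rho\Vert\gamma\otimes\gamma_E)-D(\A(\rho)\Vert\gamma\otimes\gamma_E)=\Delta+I(S{:}E)_\rho-I(S{:}E)_{\A(\rho)}\ge\Delta .
\]
If $\Lambda$ preserves $\gamma\otimes\gamma_E$, then $W\le0$ and Spohn's inequality holds. A calibrated process with $\Delta>0$ is therefore a Maxwell demon whose activity does not show in the reset run. Theorem 1 gives $W\le I(S{:}E)_\rho$, with equality when the bound is saturated.

By Theorem 4 and continuity, the attainable pairs $(\sigma,I(S{:}E))$ have the same closure as the pairs $(\varrho^S,I(S{:}M)_\varrho)$ with $I(S{:}M)_{\A(\varrho)}\ge\Delta$ and $M$ arbitrary. Minimizing $I(S{:}M)_\varrho$ under this constraint is the quantum information bottleneck problem \cite{DHW}. That problem thus fixes how much correlation a given violation requires.

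\section{Conclusions and outlook}

We have extended the superchannel entropy bound from the last state of a process to all of its states, with arbitrary correlations at every time. The bound remains informative in a steady state, and its R\'enyi correction is optimal at every order above one. For calibrated processes it is the only constraint on many-copy trajectories and on continuous steady-state responses.

The converses are approximate, and the memory they use grows as the error shrinks. The best bound at a fixed memory size is left open. So is the extension to reference operations other than a reset.

\end{document}
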